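\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{question}{Question}
\newcommand{\thisname}{}
\newtheorem*{genericthm}{\thisname}
\newenvironment{namedthm}[1]{\renewcommand{\thisname}{#1}\begin{genericthm}}{\end{genericthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\PI}{\boldsymbol\Pi}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
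\newcommand{\DELTA}{\boldsymbol\Delta}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[Mice and $\Delta^1_{2n+1}$ determinacy]{Mice with $2n$ Woodin cardinals and the strength of $\Delta^1_{2n+1}$ determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give an exact inner model theoretic equivalent of $\DELTA^1_{2n+1}$ determinacy for every $n\geq1$.

It holds if and only if every true $\Pi^1_{2n+1}$ statement about a real $x$ is forced, by the collapse of the second Woodin cardinal, over some countable $\omega_1$-iterable $x$-premouse which satisfies $\ZFC$ and has $2n$ Woodin cardinals. Under $\PI^1_{2n}$ determinacy the lightface version of this equivalence holds as well.

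It follows that $\DELTA^1_{2n+1}$ determinacy yields a proper class inner model with $2n$ Woodin cardinals, and that it is strictly stronger than the existence, over every real, of an iterable model of $\ZFC$ with $2n$ Woodin cardinals.

\tableofcontents

\section*{Preface}

The strength of a determinacy hypothesis is measured by the models of set theory whose existence it implies. For Borel games this goes back to Harvey Friedman \cite{Fr71} and Donald A.~Martin \cite{Ma75}. Their work shows that Borel determinacy corresponds to a whole family of model existence statements, which ask for longer and longer countable iterations of the power set operation. For analytic games a single kind of model suffices. By Martin \cite{Ma70} and Leo Harrington \cite{Ha78}, $\PI^1_1$ determinacy holds exactly if every real has a sharp.

Martin and John Steel \cite{MaSt89} derived $\PI^1_{k+1}$ determinacy from $k$ Woodin cardinals below a measurable cardinal. Itay Neeman \cite{Ne95,Ne02} and W.~Hugh Woodin reduced the hypothesis to the existence of an $\omega_1$-iterable $M_k^\#(x)$ for every real $x$. The converse is due to Woodin and is proved by Sandra M\"uller, Ralf Schindler and Woodin in \cite{MSW20}. Yizheng Zhu \cite{Zhu16} obtained a lightface refinement for odd $k$. Martin had shown that $\DELTA^1_{2n}$ determinacy implies $\PI^1_{2n}$ determinacy (see \cite{KS85}), so these results also cover the classes $\DELTA^1_{2n}$.

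This leaves the classes $\DELTA^1_{3},\DELTA^1_5,\dots$, which are the higher analogues of the Borel sets. Alexander Kechris and Robert Solovay \cite{KS85} showed that $\DELTA^1_{2n+1}$ determinacy lies strictly between $\PI^1_{2n}$ determinacy and $\PI^1_{2n+1}$ determinacy. It therefore gives $M_{2n-1}^\#(x)$ for all $x$, but it does not give $M_{2n}^\#(x)$ for all $x$. We know of no published proof of an exact equivalent. A footnote in the introduction of \cite{HM26} attributes to Woodin the equivalence of $\DELTA^1_{k+1}$ determinacy with the existence, over every real, of a countable iterable mouse with $k$ Woodin cardinals. For $k=2n$ such a statement needs a further condition on the mouse. It is too strong if the mouse is meant to be $M_{2n}^\#(x)$, and we will show that it is too weak if any iterable model of $\ZFC$ with $2n$ Woodin cardinals is allowed. In this paper we identify the right condition. As for Borel games, the answer is a family of model existence statements.

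\section*{Overview}

Let $\varphi$ be a projective formula and $x$ a real. We call a transitive model $M$ of $\ZFC$ a \emph{$2n$-witness for $\varphi(x)$} if $x\in M$ and there are Woodin cardinals $\delta_1<\dots<\delta_{2n}$ of $M$ such that $\Col(\omega,\delta_2)$ forces $\varphi(x)$ over $M$. Our main result is the following.

\begin{namedthm}{Theorem \ref{thm:bold}}
Let $n\geq1$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\DELTA^1_{2n+1}$ determinacy.
\item For every real $x$, every true $\Pi^1_{2n+1}$ statement $\varphi(x)$ has a $2n$-witness which is a countable $\omega_1$-iterable $x$-premouse.
\item For every real $x$, every true $\Pi^1_{2n+1}$ statement $\varphi(x)$ has a $2n$-witness which is $\SIGMA^1_{2n+1}$-correct.
\end{enumerate}
\end{namedthm}

Condition (3) involves no fine structure. For $n=1$, condition (2) says that each true $\Pi^1_3$ statement survives the collapse of both Woodin cardinals of some iterable model of $\ZFC$ with two Woodin cardinals.

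We obtain Theorem \ref{thm:bold} from a lightface result, Theorem \ref{thm:main}. That result also shows that $\Delta^1_{2n+1}$ determinacy approximates $M_{2n}$ in the following sense. Any single first order property shared by all the models $M_{2n-1}(a)$ can be realized above a Woodin cardinal of an iterable premouse. Here are two consequences.

\begin{namedthm}{Corollary \ref{cor:inner}}
Let $n\geq1$. If $\PI^1_{2n}$ determinacy and $\Delta^1_{2n+1}$ determinacy hold, then there is a proper class inner model with $2n$ Woodin cardinals.
\end{namedthm}

In \cite[Theorem 2.25]{MSW20} this conclusion is derived from $\PI^1_{2n}$ determinacy and $\Sigma^1_{2n+1}$ determinacy.

\begin{namedthm}{Corollary \ref{cor:strict}}
Let $n\geq1$, and let $T$ be the theory $\ZFC$ + ``there is an inaccessible cardinal above $2n$ Woodin cardinals''. Then $T$ proves that for every real $x$ there is a countable $\omega_1$-iterable $x$-premouse which satisfies $\ZFC$ and has $2n$ Woodin cardinals. If $T$ is consistent, it does not prove $\Delta^1_{2n+1}$ determinacy.
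\end{namedthm}

\subsection*{Outline}

Section \ref{sec:intro} states the results we use from the literature. It also derives determinacy from correct witnesses, by Neeman's method.

In Section \ref{sec:model} we build a $\SIGMA^1_{2n+1}$-correct model with a Woodin cardinal which is closed under a prescribed mouse operator. We use the game of Kechris and Solovay \cite{KS85} and Woodin's theorem on strategic determinacy \cite{KW10}. The operator $M_{2n-1}^\#$ is too complex for our determinacy hypothesis. We work instead with its first order approximations, each of which is $\Delta^1_{2n+1}$. Correctness of the model comes from combining the stabilization of theories on a cone with Vop\v enka genericity.

In Section \ref{sec:it} we run a backgrounded construction inside this model and use correctness to show that the resulting premouse is iterable in $V$. Closing under a mouse operator for $\omega_1$ steps, and passing iterability from a correct model to $V$ through $\Q$-structures, are techniques from \cite[Section 3]{MSW20}. Section \ref{sec:concl} completes the proofs and gives the applications.

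\section{Introduction}\label{sec:intro}

We work in $\ZFC$. Throughout the paper we fix $n\geq1$, put
\[ m=2n-1, \]
and fix a real $x$. Reals are identified with subsets of $\omega$ when convenient. References to numbered statements of \cite{MSW20} follow the arXiv version.

\subsection{Games and Determinacy}

A transitive model $N$ is \emph{$\SIGMA^1_k$-correct} if every $\Sigma^1_k$ formula with real parameters from $N$ has the same truth value in $N$ as in $V$. By the Tarski--Vaught argument, a transitive model $N$ of $\ZFC^-$ is $\SIGMA^1_k$-correct if and only if the following holds: whenever $\psi$ is $\Pi^1_{k-1}$, $y\in N$ is a real and $\exists w\,\psi(w,y)$ is true, there is $w\in N$ such that $\psi(w,y)$ is true.

We need two of the periodicity theorems.

\begin{thm}[Moschovakis, {\cite[6C and 6E]{Mo09}}]\label{thm:period}\
\begin{enumerate}[(1)]
\item Assume $\DELTA^1_{2n}$ determinacy. Every $\Delta^1_{2n+1}(x)$ set $D$ carries a scale $(\phi_k)$ such that the relation ``$p,q\in D$ and $\phi_k(p)\leq\phi_k(q)$'' is $\Delta^1_{2n+1}(x)$ in $(k,p,q)$.
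\item Assume that every $\OD$ set of reals is determined. If $C$ and its complement carry $\OD$ scales, then the winner of the game with payoff $C$ has an $\OD$ winning strategy.
\end{enumerate}
\end{thm}

Part (2) is the Third Periodicity Theorem. Its proof appeals to determinacy only for games which are definable from the scale and finitely many finite positions, so $\OD$ determinacy is enough. The same applies when $\OD$ is understood in a language with additional predicates.

\begin{definition}[{\cite[Section 5.2]{KW10}}]
A \emph{prestrategy} is a continuous function $f$ on $\R$ whose values are strategies. Let $B,C\subseteq\R$. We say $f$ \emph{wins $C$ with respect to $B$} if there is a player such that for every $y\in B$, $f(y)$ is a winning strategy for that player in the game with payoff $C$.

Let $X$ be a set. In round $k<\omega$ of the \emph{strategic game} $SG^B_X$, player I plays a set of reals $C_k$ which is ordinal definable from $X,f_0,\dots,f_{k-1}$. Player II answers with a prestrategy $f_k$ which wins $C_k$ with respect to $B$. Player II wins if she can answer in every round. \emph{$ST^B_X$ determinacy} is the statement that II has a winning strategy in $SG^B_X$.
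\end{definition}

Let $\Theta_X$ be the supremum of the ordinals onto which $\R$ can be mapped by an $\OD_X$ function. The next theorem is a consequence of Woodin's Generation Theorem.

\begin{thm}[Woodin, {\cite[Sections 5.3 and 5.4]{KW10}}]\label{thm:woodin}
Let $X$ be a set and let $B\subseteq\R$ be nonempty and $\OD_X$. If $ST^B_X$ determinacy holds, then $\Theta_X$ is a Woodin cardinal in $\HOD_X$.
\end{thm}

\subsection{Inner Model Theory}

We use the premice and the notation of \cite{MS94,St10}. As in \cite{MSW20}, iteration trees on premice are normal, and $\omega_1$-iterability refers to normal trees.

A \emph{base} is a transitive set $a$ with $x\in a$ such that the rudimentary closure of $a\cup\{a\}$ contains a wellorder of $a$. The language of $a$-premice has constants for $a$ and $x$. When we speak of the Woodin cardinals of an $a$-premouse, we mean those above $\rank(a)$. We treat $x$-premice as premice over $\omega\cup\{x\}$.

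An ordinal $\eta$ is a \emph{strong cutpoint} of an $x$-premouse $Q$ if no extender $E$ on the $Q$-sequence has $\crit(E)\leq\eta\leq\lh(E)$. In this case we identify $Q|\eta$ with its canonical base, and write $Q/\eta$ for $Q$ reorganized as a premouse over $Q|\eta$. Corresponding levels of $Q$ and $Q/\eta$ have the same universe, and fine structure above $\eta$ translates between the two. We call $Q$ an \emph{$\eta$-premouse} if $\eta$ is a strong cutpoint of $Q$, $\rho_\omega(Q)\leq\eta$, and $Q$ is $\eta$-sound. Then $Q/\eta$ is sound and projects to its base.

A premouse $Q$ is \emph{$k$-small above $\eta$} if for every extender on its sequence with critical point $\kappa>\eta$, $Q|\kappa$ has fewer than $k$ Woodin cardinals above $\eta$. We omit $\eta$ if it is the rank of the base. If all proper initial segments of $Q$ are $k$-small, then $Q$ is tame, so each of its Woodin cardinals is a strong cutpoint.

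\begin{thm}[{\cite[Section 6]{St10}}]\label{thm:Q}
Let $Q$ be an $\eta$-premouse all of whose proper initial segments are $2n$-small. Let $\T$ be a tree of limit length on $Q$ above $\eta$, and let $b$ be a cofinal wellfounded branch.
\begin{enumerate}[(1)]
\item The $\Q$-structure $\Q(b,\T)\unlhd\M^\T_b$ exists. Either it equals $\M(\T)$, or it is a $\delta(\T)$-premouse in which $\delta(\T)$ is Woodin.
\item If $c\neq b$ is another such branch, then neither of $\Q(b,\T)$ and $\Q(c,\T)$ is an initial segment of the other.
\end{enumerate}
\end{thm}

Let $b$ be a base and $\E$ a class of extenders. The \emph{construction over $b$ using $\E$} is the maximal fully backgrounded construction $(\N_\xi)$ of \cite[\S11]{MS94} and \cite{St93} with background extenders from $\E$. At a successor step one adds an extender $F$ to the core $\mathcal C_\omega(\N_\xi)$ if this gives a premouse and $F\res\nu(F)$ is induced by a member of $\E$ of strength at least $\nu(F)+\omega$. Otherwise one adds one level of the $J$-hierarchy.

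A countable premouse is \emph{realizable} if it has a weak $k$-embedding into some $\mathcal C_k(\N_\xi)$, where $k$ is the relevant degree. For an $\eta$-premouse $Q$ and trees above $\eta$, this is the $k$ with $\rho_{k+1}(Q)\leq\eta<\rho_k(Q)$. We suppress degrees from now on.

\begin{thm}[{\cite[\S\S11--12]{MS94}}, \cite{St93}, {\cite[Section 6]{St10}}]\label{thm:LE}\
\begin{enumerate}[(1)]
\item The construction continues at least as long as its models are $2n$-small. Every proper initial segment of $\N_\xi$ is $\mathcal C_\omega(\N_\zeta)$ for some $\zeta<\xi$. Initial segments of realizable premice are realizable.
\item Suppose all $\N_\xi$ are $2n$-small. For every $\alpha$ we have $\rho_\omega(\N_\xi)\geq\alpha$ for all large enough $\xi$, and the $\N_\xi$ converge to a proper class premouse $L[E]$. If $\rho_\omega(\N_\zeta)\geq\alpha$ for all $\zeta\geq\xi$, then every subset of $\alpha$ in $\N_\xi$ belongs to $L[E]$. If $\delta>\rank(b)$ is Woodin and $\E$ contains all extenders in $V_\delta$, then $\delta$ is Woodin in $L[E]$.
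\item Let $\T$ be a countable putative iteration tree on a realizable premouse. Then $\T$ has a realizable last model, or it has a maximal branch $c$ such that $\M_c^\T$ is realizable.
\end{enumerate}
\end{thm}

\subsection{Mice with Finitely Many Woodin Cardinals}

We write $M_k^\#(a)$ for the sound $\omega_1$-iterable $a$-premouse which is not $k$-small but has only $k$-small proper initial segments. Iterating its top measure out of the universe gives $M_k(a)$. If $\kappa$ is the critical point of this measure, then $M_k^\#(a)|\kappa\prec M_k(a)$.

\begin{thm}[Neeman, Woodin; {\cite[Corollary 2.2]{MSW20}}]\label{thm:MSW}
$\PI^1_{2n}$ determinacy holds if and only if $M_m^\#(y)$ exists and is $\omega_1$-iterable for every real $y$.
\end{thm}

In this case $M_m^\#(a)$ exists for every countable base $a$, and we have the following facts.

\begin{thm}\label{thm:facts}
Assume $\PI^1_{2n}$ determinacy and let $a$ be a countable base.
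\begin{enumerate}[(1)]
\item No set of reals has a $\SIGMA^1_{2n+1}$ wellorder of length $\omega_1$.
\item $M_{m-1}^\#(y)$ is $\SIGMA^1_{2n}$-correct for every real $y$. Every countable $\omega_1$-iterable $x$-premouse which satisfies $\ZFC$ and has $2n$ Woodin cardinals is $\SIGMA^1_{2n+1}$-correct.
\item Let $N$ be a generic extension of $M_m^\#(a)$ by the collapse of its least Woodin cardinal to $\omega$, or a generic extension of $M_{m-1}^\#(a)$ by the collapse of the cardinality of $a$ to $\omega$. Then $N$ has the same reals as $M_{m-1}^\#(y)$ for some real $y$. In particular, $N$ is $\SIGMA^1_{2n}$-correct.
\item Let $R$ and $S$ be sound countable $a$-premice which project to $a$, and let $R$ be $\omega_1$-iterable. Then $R\unlhd S$ or $S\unlhd R$ in each of the following cases.
\begin{enumerate}[(a)]
\item $S$ is $\omega_1$-iterable, and all proper initial segments of $R$ and $S$ are $m$-small.
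\item $R$ and $S$ are $m$-small, and $S$ is $\Pi^1_{2n}$-iterable.
\end{enumerate}
Moreover, if $R$ is $m$-small then it is $\Pi^1_{2n}$-iterable, and $\Pi^1_{2n}$-iterability is a $\Pi^1_{2n}$ property of codes.
\item Let $b\in M_m(a)$ be a base with $\rank(b)<\rank(a)+\omega$. Perform the construction over $b$ inside $M_m(a)$, using the total extenders on the $M_m(a)$-sequence. Then every proper initial segment of $M_m^\#(b)$ which projects to $b$ is an initial segment of the resulting model.
\end{enumerate}
\end{thm}

For (1) see \cite[Lemma 3.15]{MSW20}, and for (2), which is due to Woodin, see \cite[Lemmas 1.17 and 1.18]{MSW20}. Part (3) is the usual reorganization of a generic extension as a premouse over a real; see \cite{SchSt09} and the proof of \cite[Lemma 1.17]{MSW20}. Part (4) rests on Steel's work \cite{St95} and is stated for $\omega_1$-iterability in \cite[Lemmas 2.11 and 2.12]{MSW20}. In (5), the resulting model inherits iterability and $m$ Woodin cardinals. Adding the top extender of $M_m^\#(a)$ as in \cite{FNS10} gives an iterable $b$-premouse which is not $m$-small, and one compares with $M_m^\#(b)$; see the proofs of \cite[Lemmas 2.19 and 3.24]{MSW20}.

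We can now introduce the approximations to $M_m^\#$. Assume $\PI^1_{2n}$ determinacy for the rest of this subsection.

\begin{definition}
A sentence $\theta$ in the language of premice over a base is \emph{valid} if $M_m(a)\vDash\theta$ for every countable base $a$. Let $\zeta_\theta$ be the $\Sigma_1$ sentence
\[ \text{``there are proper initial segments $R_0\lhd R_1$ with $R_0\vDash\ZFC+\theta$''.} \]
For valid $\theta$, let $F_\theta(a)$ be the least initial segment of $M_m^\#(a)$ which satisfies $\zeta_\theta$.
\end{definition}

The level $R_1$ is there to make the satisfaction relation of $R_0$ an element of the model. Since $M_m^\#(a)|\kappa\vDash\ZFC+\theta$, the premouse $F_\theta(a)$ exists and is a proper initial segment of $M_m^\#(a)$. So it is $m$-small and $\omega_1$-iterable.

\begin{lemma}\label{lem:F}
Let $\theta$ be valid and let $a$ be a countable base.
\begin{enumerate}[(1)]
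\item Every element of $F_\theta(a)$ is $\Sigma_1$-definable from parameters in $a\cup\{a\}$. In particular, $F_\theta(a)$ is sound and projects to $a$.
\item If $\pi\colon R\to F_\theta(a)$ is elementary, $R$ is transitive and $\pi(\bar a)=a$, then $R=F_\theta(\bar a)$.
\item The relation ``$w$ codes a pair of the form $(a,F_\theta(a))$'' is $\Pi^1_{2n}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a premouse \emph{minimal} if it satisfies $\zeta_\theta$ and none of its proper initial segments does. Let $S$ be the transitive collapse of the $\Sigma_1$ hull of $a\cup\{a\}$ in $F_\theta(a)$. Then $S$ is minimal, $m$-small, sound and $\omega_1$-iterable, and it projects to $a$. Comparing $S$ with $M_m^\#(a)$ by Theorem \ref{thm:facts}(4a) gives $S=F_\theta(a)$. This proves (1). The same comparison, applied to $R$ and $M_m^\#(\bar a)$, proves (2).

By Theorem \ref{thm:facts}(4b), $F_\theta(a)$ is the only minimal $m$-small $a$-premouse which is sound, projects to $a$, and is $\Pi^1_{2n}$-iterable. This proves (3).
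\end{proof}

\begin{definition}
An $x$-premouse $P$ is \emph{$\theta$-good} if $P\vDash\ZFC$ and there is $\delta$ such that $\delta$ is a Woodin cardinal and a strong cutpoint of $P$, and $P/\delta\vDash\theta$.
\end{definition}

\subsection{Mice and Determinacy}

In this subsection no determinacy is assumed. We show that witnesses give determinacy.

Fix a large $\vartheta$ such that $V_\vartheta$ satisfies a sufficiently large finite fragment of $\ZFC$. A \emph{hull} is a countable transitive set which embeds elementarily into $V_\vartheta$. Martin and Steel \cite{MaSt94} proved that the iteration trees of length $\omega$ used in \cite{Ne95,Ne10}, when formed on a hull, have cofinal branches whose direct limits are hulls. Together with Neeman's theorems this gives the following.

\begin{thm}[Neeman, \cite{Ne95,Ne02,Ne10}]\label{thm:neeman}
Let $N$ be a hull and let $\delta$ be Woodin in $N$.
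\begin{enumerate}[(1)]
\item Let $\kappa<\delta$, let $g$ be $\Col(\omega,\kappa)$-generic over $N$, and let $u$ be a real. Then there are a hull $N'$, an elementary $i\colon N\to N'$ with critical point above $\kappa$ which lifts to $i\colon N[g]\to N'[g]$, and a $\Col(\omega,i(\delta))$-generic $h$ over $N'[g]$ with $u\in N'[g][h]$.
\item Let $A\subseteq\R$ and let $\tau\in N$ be a $\Col(\omega,\delta)$-name. Suppose $i(\tau)^g=A\cap N'[g]$ whenever $i\colon N\to N'$ is elementary, $N'$ is a hull, and $g$ is $\Col(\omega,i(\delta))$-generic over $N'$. Then $A$ is determined.
\end{enumerate}
\end{thm}

For this formulation of (2), see also the introduction of \cite{StZo14}. The next lemma is a version of Woodin's correctness results.

\begin{lemma}\label{lem:hull}
Let $N$ be a hull with $k$ Woodin cardinals above $\kappa$, and let $g$ be $\Col(\omega,\kappa)$-generic over $N$. Then $N[g]$ is $\SIGMA^1_{k+1}$-correct.
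\end{lemma}

\begin{proof}
We use induction on $k$ in the metatheory, with the required fragment of $\ZFC$ growing with $k$. The case $k=0$ is Mostowski absoluteness.

Let $k>0$. By induction $N[g]$ is $\SIGMA^1_k$-correct. Let $\psi$ be $\Pi^1_k$, let $y\in N[g]$, and suppose $\psi(u,y)$ is true. We have to show $N[g]\vDash\exists u\,\psi(u,y)$.

Let $\delta$ be the first of the $k$ Woodin cardinals, and take $N'$, $i$ and $h$ as in Theorem \ref{thm:neeman}(1). The model $N'[g][h]$ is a $\Col(\omega,i(\delta))$-extension of $N'$, so it is $\SIGMA^1_k$-correct by induction and satisfies $\psi(u,y)$. By homogeneity and elementarity, $\Col(\omega,\delta)$ forces $\exists u\,\psi(u,y)$ over $N[g]$.

Now work in $N[g]$. Take a hull $\bar N$ which contains $y$ and reflects this forcing statement together with the $k$ Woodin cardinals, and take a generic $\bar h$ over $\bar N$ for the collapse of the first of them. By the inductive hypothesis applied inside $N[g]$, the model $\bar N[\bar h]$ is $\SIGMA^1_k$-correct in $N[g]$. So its witness to $\exists u\,\psi(u,y)$ is a witness in $N[g]$.
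\end{proof}

\begin{thm}\label{thm:det}
Let $\delta_1<\dots<\delta_{2n}$ be Woodin cardinals. Let $\alpha$ and $\beta$ be $\Pi^1_{2n+1}$ formulas such that $\alpha(\cdot,x)$ defines a set $A$ and $\beta(\cdot,x)$ defines $\R\setminus A$. If $\Col(\omega,\delta_2)$ forces $\forall z\,(\alpha(z,x)\vee\beta(z,x))$, then $A$ is determined.
\end{thm}

\begin{proof}
Let $N$ be a hull which contains $x$ and preimages $\delta_1^N,\dots,\delta_{2n}^N$ of the Woodin cardinals. Let $\tau\in N$ be the canonical $\Col(\omega,\delta^N_1)$-name for the set of reals $z$ such that $\Col(\omega,\delta_2^N)$ forces $\alpha(z,x)$. We verify the hypothesis of Theorem \ref{thm:neeman}(2).

Let $i\colon N\to N'$ be elementary with $N'$ a hull, and put $\delta_j'=i(\delta_j^N)$. Let $g$ be $\Col(\omega,\delta_1')$-generic over $N'$, and let $z\in N'[g]$ be a real.

\begin{claim}
If $\gamma$ is $\Pi^1_{2n+1}$ and $\Col(\omega,\delta_2')$ forces $\gamma(z,x)$ over $N'[g]$, then $\gamma(z,x)$ is true.
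\end{claim}

Write $\gamma$ as $\forall u\,\gamma'$ with $\gamma'$ a $\Sigma^1_{2n}$ formula, and let $u$ be any real. By Theorem \ref{thm:neeman}(1) there are a hull $N''$, an elementary $j\colon N'[g]\to N''[g]$, and a $\Col(\omega,j(\delta_2'))$-generic $h$ over $N''[g]$ with $u\in N''[g][h]$. Then $N''[g][h]\vDash\gamma'(u,z,x)$. This model is a $\Col(\omega,j(\delta_2'))$-extension of $N''$, and $N''$ has $2n-2$ Woodin cardinals above $j(\delta_2')$. So it is $\SIGMA^1_{2n-1}$-correct by Lemma \ref{lem:hull}, and $\gamma'(u,z,x)$ is true by upward absoluteness. This proves the claim.

If $z\in i(\tau)^g$, the claim gives $z\in A$. Otherwise, by homogeneity, $\Col(\omega,\delta_2')$ forces $\neg\alpha(z,x)$ over $N'[g]$. Any such extension of $N'[g]$ is a $\Col(\omega,\delta_2')$-extension of $N'$, so $\beta(z,x)$ is forced. The claim now gives $z\notin A$.
\end{proof}

\begin{cor}\label{cor:det}
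Suppose every true $\Pi^1_{2n+1}$ statement $\varphi(x)$ has a $\SIGMA^1_{2n+1}$-correct $2n$-witness. Then $\Delta^1_{2n+1}(x)$ determinacy holds.
\end{cor}

\begin{proof}
Let $\alpha(\cdot,x)$ and $\beta(\cdot,x)$ be $\Pi^1_{2n+1}$ definitions of a set $A$ and of its complement. Let $M$ be a correct $2n$-witness for the true $\Pi^1_{2n+1}$ statement $\forall z\,(\alpha(z,x)\vee\beta(z,x))$. By correctness, $\alpha$ and $\beta$ define complementary sets in $M$. By Theorem \ref{thm:det}, applied in $M$, there is a strategy $\sigma\in M$ which wins the corresponding game in $M$.

If $\sigma$ is a strategy for I, then $M$ satisfies that $\alpha$ holds of all plays by $\sigma$. If it is a strategy for II, then $M$ satisfies that $\beta$ holds of all plays by $\sigma$. Both statements are $\Pi^1_{2n+1}$ in $\sigma$ and $x$, so $\sigma$ wins in $V$.
\end{proof}

\section{A Correct Model with a Woodin Cardinal}\label{sec:model}

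\subsection{Introduction}

This section and the next one are devoted to the implication from (1) to (2) in the following theorem.

\begin{thm}\label{thm:main}
Assume $\PI^1_{2n}$ determinacy. For every real $x$ the following are equivalent.
\begin{enumerate}[(1)]
\item $\Delta^1_{2n+1}(x)$ determinacy.
\item For every valid $\theta$ there is a countable, $\omega_1$-iterable, $\theta$-good $x$-premouse.
\item Every true $\Pi^1_{2n+1}$ statement $\varphi(x)$ has a $2n$-witness which is a countable $\omega_1$-iterable $x$-premouse.
\item Every true $\Pi^1_{2n+1}$ statement $\varphi(x)$ has a $2n$-witness which is $\SIGMA^1_{2n+1}$-correct.
\end{enumerate}
\end{thm}

Throughout Section \ref{sec:model} we assume $\PI^1_{2n}$ determinacy and $\Delta^1_{2n+1}(x)$ determinacy. Cones are Turing cones.

\subsection{Preliminaries}

We call $A\subseteq\HC$ \emph{simple} if it is $\Delta^1_{2n+1}(x)$ in the codes.

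\begin{definition}
Let $A$ be simple and let $z$ be a real. Let $\gamma(z)$ be the least ordinal $\gamma$ such that $(L_\gamma[A,x,z];\in,A,x)$ satisfies $\ZFC$ in the language with a predicate for $A$ and a constant for $x$. We denote this structure by $H_A(z)$, or by $H(z)$ if $A$ is understood.
\end{definition}

The language has no symbol for $z$. Definability in $H(z)$ always refers to this language.

\begin{lemma}\label{lem:H}
Let $A$ be simple.
\begin{enumerate}[(1)]
\item For every real $z$, the ordinal $\gamma(z)$ exists and is countable.
\item For every formula $\psi$, the relation ``$r\leq_Tz$ and $H(z)\vDash\psi(r)$'' is $\Delta^1_{2n+1}(x)$ in $(r,z)$.
\item If $z\leq_Ty$ and $y\in H(z)$, then $H(y)=H(z)$.
\item The theory of $H(z)$ is constant on a cone of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A real codes some level $L_\beta[A,x,z]$ if and only if it codes a wellfounded structure which satisfies the first order description of such a level and whose predicate agrees with $A$ on each element. This is a $\Delta^1_{2n+1}(x)$ condition on the code and $z$.

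(1) As $\omega_1$ is regular, $L_{\omega_1}[A,x,z]$ satisfies all axioms except possibly Power Set. If Power Set failed, the model would contain uncountably many subsets of some countable ordinal $\alpha$. Transfer them to $\omega$ by a bijection between $\alpha$ and $\omega$. The order of construction is then a $\SIGMA^1_{2n+1}$ wellorder of length $\omega_1$ of a set of reals, contrary to Theorem \ref{thm:facts}(1). So $L_{\omega_1}[A,x,z]\vDash\ZFC$, and a countable elementary initial segment bounds $\gamma(z)$.

(2) The relation ``$w$ codes $H(z)$'' is $\Delta^1_{2n+1}(x)$, and such a $w$ always exists. We may quantify over $w$ either existentially or universally.

(3) Each of $L_{\gamma(z)}[A,x,y]$ and $L_{\gamma(z)}[A,x,z]$ is an inner model of the other. So they are equal and $\gamma(y)\leq\gamma(z)$. Since $z\in H(y)$, the structure $L_{\gamma(y)}[A,x,z]$ is an inner model of $H(y)$ and satisfies $\ZFC$. Hence $\gamma(z)\leq\gamma(y)$.

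(4) For each sentence, the set of $z$ such that $H(z)$ satisfies it is $\Delta^1_{2n+1}(x)$ by (2) and Turing invariant by (3). By Martin's cone theorem it contains a cone or is disjoint from one. Take the join of countably many bases of cones.
\end{proof}

Put
\[ B^z=\{y\in\R\cap H(z): H(y)=H(z)\}. \]
This set contains $z$. It is definable in $H(z)$ without parameters, as the set of all $y$ such that $V=L[A,x,y]$ and no set-sized level of $L[A,x,y]$ satisfies $\ZFC$.

\subsection{Strategic Determinacy on a Cone}

Let $A$ be simple, let $\psi$ be a formula and let $s$ be a real. We use the following version $G(\psi,s)$ of the game from \cite{KS85}. In round $k$, player I plays $(u(k),a(k))$ and player II plays $(v(k),b(k))$, where all entries are natural numbers. With $p=s\oplus u\oplus a\oplus v\oplus b$, player I wins if and only if
\[ H(p)\vDash\psi(a\oplus b,s). \]
By Lemma \ref{lem:H}(2), the winning condition is $\Delta^1_{2n+1}(x)$ as a relation of $s$ and the run.

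A strategy $\tau$ in this game gives a prestrategy $f_\tau$. If $\tau$ is a strategy for I, then $f_\tau(y)$ is the strategy for I which answers $b$ by the real $a$ that $\tau$ produces against $(y,b)$. If $\tau$ is a strategy for II, then $f_\tau(y)$ is the strategy for II which answers $a$ by the real $b$ that $\tau$ produces against $(y,a)$.

\begin{lemma}\label{lem:KS}
Let $\tau$ be a winning strategy in $G(\psi,s)$ and let $z\geq_Ts\oplus\tau$. Then $H(z)$ satisfies that $f_\tau$ wins $\{r:\psi(r,s)\}$ with respect to $B^z$.
\end{lemma}

\begin{proof}
Let $y\in B^z$, and let $a\oplus b\in H(z)$ be a play by $f_\tau(y)$. Let $p$ be the real associated with the corresponding run of $G(\psi,s)$. Then $y\leq_Tp$ and $p\in H(z)=H(y)$, so $H(p)=H(z)$ by Lemma \ref{lem:H}(3). Hence $H(z)\vDash\psi(a\oplus b,s)$ if $\tau$ belongs to I, and $H(z)\vDash\neg\psi(a\oplus b,s)$ if $\tau$ belongs to II.
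\end{proof}

\begin{cor}\label{cor:OD}
For every simple $A$ and a cone of $z$, $H_A(z)$ satisfies $\OD$ determinacy.
\end{cor}

\begin{proof}
Let $\psi(r,s)$ say that there is an undetermined $\OD$ set of reals and that $r$ belongs to the least one. The game $G(\psi,0)$ is $\Delta^1_{2n+1}(x)$, so it has a winning strategy $\tau$. For $z\geq_T\tau$, Lemma \ref{lem:KS} shows that the set defined by $\psi$ is determined in $H(z)$. So there is no undetermined $\OD$ set in $H(z)$.
\end{proof}

We will have to play games $G(\psi,s)$ in which $s$ codes winning strategies for earlier games. The next lemma allows this under our lightface hypothesis. Under boldface determinacy it is not needed.

\begin{lemma}\label{lem:ideal}
Let $D\subseteq\R\times\R$ be $\Delta^1_{2n+1}(x)$. There is a nonempty set $I\subseteq\R$, closed under joins and Turing reducibility, such that for every $s\in I$ the game with payoff $D_s=\{r:(s,r)\in D\}$ has a winning strategy in $I$.
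\end{lemma}

\begin{proof}
Take scales on $D$ and on its complement as in Theorem \ref{thm:period}(1). Let $A'$ be a simple predicate which codes $D$ and the norm relations of both scales. Fix a cone on which $H_{A'}(z)$ has constant theory and satisfies $\OD$ determinacy. For $z$ in this cone, let $I$ be the set of reals definable in $H_{A'}(z)$ without parameters. Each value of such a real is recorded in the theory. So a given definition yields the same real for all $z$ in the cone, and $I$ does not depend on $z$.

Let $s\in I$. The restrictions of the norm relations to $H_{A'}(z)$ give scales, in the sense of $H_{A'}(z)$, on $D_s\cap H_{A'}(z)$ and on its complement. These scales are definable there. By Theorem \ref{thm:period}(2), the game has an $\OD$ winning strategy in $H_{A'}(z)$. Let $\tau$ be the least one. Then $\tau\in I$, and the same $\tau$ is winning in $H_{A'}(z)$ for every $z$ in the cone. Every real belongs to one of these models, so $\tau$ is winning in $V$.
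\end{proof}

The following argument adapts the proof of strategic determinacy from the Axiom of Determinacy in \cite[Section 5.2]{KW10}.

\begin{lemma}\label{lem:ST}
Let $A$ be simple, and let $X^z\in H(z)$ be given by one parameter-free definition. For a cone of $z$, $H(z)$ satisfies $ST^{B^z}_{X^z}$ determinacy.
\end{lemma}

\begin{proof}
In $H(z)$ the strategic game is open for I. At every position, the legal moves of I carry a wellorder which is definable from that position and $X^z$. So if II has no winning strategy, then I has a canonical one: he plays the least move which minimizes the rank of the position. This strategy $\Sigma^z$ is definable in $H(z)$ without parameters, uniformly in $z$.

Let $\psi(r,s)$ say the following: I wins the strategic game, $s$ codes a finite sequence of strategies $(\tau_0,\dots,\tau_{k-1})$, the moves $f_{\tau_0},\dots,f_{\tau_{k-1}}$ are legal answers to the canonical strategy, and $r$ belongs to the set which this strategy plays next.

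Apply Lemma \ref{lem:ideal} to the winning condition of the games $G(\psi,s)$. We obtain recursively $\tau_0,\tau_1,\dots$ such that $\tau_k$ is a winning strategy in $G(\psi,s_k)$, where $s_k$ codes $(\tau_0,\dots,\tau_{k-1})$.

Let $z$ compute the sequence $(\tau_k:k<\omega)$, and suppose that II has no winning strategy in $H(z)$. By Lemma \ref{lem:KS} and induction on $k$, each $f_{\tau_k}$ is a legal answer to $\Sigma^z$ in round $k$. The resulting infinite run belongs to $H(z)$ and defeats $\Sigma^z$, a contradiction.
\end{proof}

\subsection{The Correct Model}

Fix a valid sentence $\sigma$ which includes the assertion that there are $m$ Woodin cardinals. Then $F_\sigma(a)$ is not $(m-1)$-small, and
\[ M_{m-1}^\#(a)\lhd F_\sigma(a) \]
for every countable base $a$. We say that a countable transitive set $N$ is \emph{closed} if $x\in N$ and $F_\sigma(a)\in N$ for every base $a\in N$.

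\begin{lemma}\label{lem:closed}
Let $N$ be a closed model of $\ZFC^-$, let $\mu$ be an infinite cardinal of $N$, and let $G$ be $\Col(\omega,\mu)$-generic over $N$. Then $N$ and $N[G]$ are $\SIGMA^1_{2n}$-correct.
\end{lemma}

\begin{proof}
Let $y\in N[G]$ be a real. Code a nice name for $y$ by a set $c\subseteq\mu$ in $N$, and let $a=\mu\cup\{c,x\}$. Then $M_{m-1}^\#(a)\in N$, so $G$ is generic over it, and
\[ y\in M_{m-1}^\#(a)[G]\subseteq N[G]. \]
By Theorem \ref{thm:facts}(3) the middle model is $\SIGMA^1_{2n}$-correct. So $N[G]$ contains a witness for every true $\Sigma^1_{2n}$ statement about $y$. For a real $y\in N$ we use $M_{m-1}^\#(\omega\cup\{y,x\})$ and Theorem \ref{thm:facts}(2) in the same way.
\end{proof}

\begin{thm}\label{thm:model}
There are a countable base $a$, an initial segment $M\lhd F_\sigma(a)$ and an ordinal $\delta$ such that
\begin{enumerate}[(1)]
\item $M\vDash\ZFC+\sigma$,
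\item $\delta$ is Woodin in $M$, $V_\delta^M\subseteq a$, and $\rank(a)<\delta+\omega$, and
\item $M$ is $\SIGMA^1_{2n+1}$-correct.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ be the set of all triples $(a,\psi,p)$ such that $a$ is a countable base, $\psi$ is a formula, $p\in a^{<\omega}$, and $F_\sigma(a)\vDash\psi[p]$. By Lemma \ref{lem:F}(3), $A$ is simple. By Lemma \ref{lem:F}(1), $F_\sigma(a)$ can be reconstructed from its theory with parameters in $a$. So $H(z)=H_A(z)$ is closed, and the restriction of $F_\sigma$ to $H(z)$ is uniformly definable in it. Note that every base in $H(z)$ is countable in $V$.

Inside $H(z)$, let $\lambda$ be the least fixed point of the $\beth$-function, and put
\[ X^z=(x,B^z,F_\sigma\res V_\lambda),\qquad W^z=\HOD_{X^z}. \]
For a base $a\in W^z$ of rank below $\lambda$ we have $F_\sigma(a)\in W^z$. Moreover, the restriction of $F_\sigma$ to these bases is an element of $W^z$.

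Fix a cone on which the theory of $H(z)$ is constant and the conclusion of Lemma \ref{lem:ST} holds. Let $z$ be in this cone. By Theorem \ref{thm:woodin}, applied in $H(z)$, the ordinal $\Theta_{X^z}<\lambda$ is Woodin in $W^z$.

The class $W^z$ and its canonical wellorder are definable in $H(z)$ without parameters. So the elements of $W^z$ which are definable in $H(z)$ without parameters form an elementary submodel of $W^z$. Let $W_0$ be its transitive collapse and let $\pi_z\colon W_0\to W^z$ be the inverse of the collapse. The model $W_0$ depends only on the theory of $H(z)$. Hence it is the same for all $z$ in the cone.

\begin{claim}
$W_0$ is $\SIGMA^1_{2n+1}$-correct.
\end{claim}

\begin{proof}
Let $y\in W_0$ be a real, let $\psi$ be $\Pi^1_{2n}$, and suppose that $\psi(w,y)$ is true for some real $w$. Since $W_0$ does not depend on $z$, we may choose $z$ in the cone with $w\leq_Tz$. Write $W=W^z$.

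By Vop\v enka's theorem in $H(z)$, the real $w$ is generic over $W$ for a partial order of size less than $\lambda$. So there are an infinite cardinal $\mu<\lambda$ of $W$ and a $\Col(\omega,\mu)$-generic $G$ over $W$ with $w\in W[G]$. Let $N=(H_{\mu^+})^W$. By Lemma \ref{lem:F}(1), $N$ is closed. Also $w\in N[G]$. Lemma \ref{lem:closed} gives $N[G]\vDash\psi(w,y)$. By homogeneity, $\Col(\omega,\mu)$ forces $\exists w\,\psi(w,y)$ over $N$.

Working in $W$, take a countable elementary substructure of $(N;\in,F_\sigma\res N)$ which contains $x$, $y$ and $\mu$. Let $\bar N$ be its transitive collapse and let $\bar\mu$ be the image of $\mu$. By Lemma \ref{lem:F}(2), $\bar N$ is closed. Choose $g\in W$ which is $\Col(\omega,\bar\mu)$-generic over $\bar N$. Then $\bar N[g]\vDash\psi(w',y)$ for some $w'\in\bar N[g]\subseteq W$, and $\psi(w',y)$ is true by Lemma \ref{lem:closed}.

The models $W$ and $N$ have the same reals, so $W$ is $\SIGMA^1_{2n}$-correct. Thus $W\vDash\exists w\,\psi(w,y)$. By elementarity of $\pi_z$, there is $w''\in W_0$ with $W\vDash\psi(w'',y)$. Then $\psi(w'',y)$ is true.
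\end{proof}

Let $\delta=\pi_z^{-1}(\Theta_{X^z})$, which is Woodin in $W_0$. Choose a base $a\in W_0$ with $V_\delta^{W_0}\subseteq a$ and $\rank(a)<\delta+\omega$. The premouse $F_\sigma(\pi_z(a))$ lies in $W^z$ and is definable in $H(z)$ without parameters, so it is in the range of $\pi_z$. By Lemma \ref{lem:F}(2) its preimage is $F_\sigma(a)$. Hence $F_\sigma(a)\in W_0$.

Let $M\lhd F_\sigma(a)$ satisfy $\ZFC+\sigma$. Then $V_\delta^{W_0}\subseteq M\subseteq W_0$. So $V_\delta^M=V_\delta^{W_0}$, the ordinal $\delta$ is Woodin in $M$, and $M$ is $\SIGMA^1_{2n+1}$-correct by the claim.
\end{proof}

\section{Proving Iterability}\label{sec:it}

In this section we assume $\PI^1_{2n}$ determinacy and fix a valid sentence $\theta$. We use $\Delta^1_{2n+1}(x)$ determinacy only in Lemma \ref{lem:reach}.

\subsection{Reaching $\theta$}

\begin{definition}
An $x$-premouse $Q$ \emph{reaches $\theta$} if it is not $2n$-small, or if there are $R_0\lhd R_1\lhd Q$ such that $R_0$ is $\theta$-good. It is \emph{$\theta$-bounded} if none of its proper initial segments reaches $\theta$.
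\end{definition}

Reaching $\theta$ is a $\Sigma_1$ property, and being $\theta$-bounded is a $\Pi_1$ property. Initial segments of $\theta$-bounded premice are $\theta$-bounded, and so are all wellfounded models of an iteration tree on such a premouse.

\begin{lemma}\label{lem:reach}
Assume $\Delta^1_{2n+1}(x)$ determinacy. Then there are a $\SIGMA^1_{2n+1}$-correct transitive model $M$ of $\ZFC$ with $x\in M$, and a construction over $x$ in $M$, such that some model of this construction reaches $\theta$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the following sentence about an $a$-premouse.
\begin{quote}
There are $m$ Woodin cardinals. For every base $b$ with $\rank(b)<\rank(a)+\omega$, some model of the construction over $b$ which uses the total extenders on my sequence satisfies $\zeta_\theta$.
\end{quote}
By Theorem \ref{thm:facts}(5), applied to $F_\theta(b)\lhd M_m^\#(b)$, the sentence $\sigma$ is valid. Let $M$, $a$ and $\delta$ be as in Theorem \ref{thm:model} for this $\sigma$.

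Work in $M$. Let $(\N_\xi)$ be the construction over $x$ which uses the extenders in $V_\delta$ together with the total extenders on the $M$-sequence. Suppose that no $\N_\xi$ reaches $\theta$. Then all $\N_\xi$ are $2n$-small. By Theorem \ref{thm:LE}(2) they converge to a model $L[E]$ in which $\delta$ is Woodin.

Let $\xi_0$ be least such that $\rho_\omega(\N_\xi)\geq\delta$ for all $\xi\geq\xi_0$. If $\rho_\omega(\N_\zeta)<\delta$, then $\N_{\zeta+1}$ has size less than $\delta$. So $\xi_0$ is a limit ordinal, and cofinally many models before stage $\xi_0$ have height less than $\delta$. It follows that $\N_{\xi_0}$ has height exactly $\delta$, and so $\N_{\xi_0}=L[E]|\delta$. Let $b$ be this premouse, regarded as a base. Then $\rank(b)<\delta+\omega\leq\rank(a)+\omega$.

The ordinal $\delta$ is a cardinal in every later model. So an extender $F$ added after stage $\xi_0$ has $\nu(F)\geq\delta$, and its background extender cannot lie in $V_\delta$. That background extender is therefore on the $M$-sequence, and $\crit(F)>\delta$. Also, no later model projects below $\delta$, so taking cores commutes with reorganizing over $b$. By induction on $\alpha$, we see that $(\N_{\xi_0+\alpha}/\delta)_{\alpha\in\Ord}$ is the construction over $b$ which uses the total extenders on the $M$-sequence.

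Since $M\vDash\sigma$, there is $\xi>\xi_0$ with $\N_\xi/\delta\vDash\zeta_\theta$. So there are $R_0\lhd R_1\lhd\N_\xi$ with $R_0/\delta\vDash\ZFC+\theta$. Every subset of $\delta$ in $\N_\xi$ belongs to $L[E]$, so $\delta$ is Woodin in $R_0$. Thus $R_0$ is $\theta$-good and $\N_\xi$ reaches $\theta$, a contradiction.
\end{proof}

\subsection{Bad Trees}

Let $Q$ be a countable $\theta$-bounded $\eta$-premouse. We allow $\eta=\omega$.

\begin{definition}
Let $\T$ be a countable tree of limit length on $Q$ above $\eta$. A cofinal branch $b$ through $\T$ is \emph{guided} if $\M_b^\T$ is wellfounded, and either $\Q(b,\T)=\M(\T)$ or
\[ \Q(b,\T)/\delta(\T)\unlhd F_\theta(\M(\T)). \]
A countable putative tree $\T$ on $Q$ above $\eta$ is \emph{bad} if $[0,\lambda)_T$ is a guided branch through $\T\res\lambda$ for every limit $\lambda<\lh(\T)$, and one of the following holds.
\begin{enumerate}[(a)]
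\item $\T$ has an illfounded last model.
\item $\T$ has limit length and no guided cofinal branch.
\end{enumerate}
\end{definition}

By Theorem \ref{thm:Q}(2), a tree has at most one guided cofinal branch. If there is no bad tree, then choosing the guided branch is an $\omega_1$-iteration strategy for $Q$ above $\eta$.

\begin{lemma}\label{lem:badcomplex}
The statement ``there is a bad tree on $Q$ above $\eta$'' is $\Sigma^1_{2n+1}$ in $x$ and any code for $(Q,\eta)$.
\end{lemma}

\begin{proof}
The statement asserts that some real codes a putative tree $\T$ and a sequence $(R_\lambda:\lambda\leq\lh(\T)\text{ a limit})$, such that $R_\lambda=F_\theta(\M(\T\res\lambda))$ for all $\lambda$ and $\T$ is bad. The first condition is $\Pi^1_{2n}$ by Lemma \ref{lem:F}(3). Given the $R_\lambda$, the second one is $\Pi^1_2$.
\end{proof}

\begin{lemma}\label{lem:it}
Let $M$ be a $\SIGMA^1_{2n+1}$-correct transitive model of $\ZFC$ with $x\in M$, possibly $M=V$. Fix a construction over $x$ in $M$. Let $Q\in M$ be a $\theta$-bounded $\eta$-premouse which is countable and realizable in $M$. Then $Q$ is $\omega_1$-iterable above $\eta$ in $V$.
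\end{lemma}

\begin{proof}
We prove this by induction on $j\leq2n$, for those $(Q,\eta)$ such that all proper initial segments of $Q$ are $j$-small above $\eta$. The case $j=2n$ covers all $\theta$-bounded premice.

Suppose there is a bad tree on $Q$ above $\eta$. By Lemma \ref{lem:badcomplex} and correctness, there is a tree $\T$ which is countable in $M$ and is bad in $V$. Apply Theorem \ref{thm:LE}(3) in $M$. A realizable model is wellfounded, so $\T$ has no realizable last model. Hence it has a maximal branch $b\in M$ such that $\M_b^\T$ is realizable in $M$.

Let $\lambda=\sup b$. It suffices to show that $b$ is a guided branch through $\T\res\lambda$. Indeed, if $\lambda<\lh(\T)$, then $b$ and $[0,\lambda)_T$ would be two distinct guided branches. If $\lambda=\lh(\T)$, then $\T$ would not be bad.

Put $Q'=\Q(b,\T\res\lambda)$ and $\eta'=\delta(\T\res\lambda)$. We may assume $Q'\neq\M(\T\res\lambda)$. By Theorem \ref{thm:Q}(1), $Q'$ is an $\eta'$-premouse in which $\eta'$ is Woodin. It is $\theta$-bounded, and it is countable and realizable in $M$.

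All proper initial segments of $Q'$ are $j$-small above $\eta$, because this property is preserved by iterations above $\eta$. Since $\eta'>\eta$ is Woodin in $Q'$, it follows that $j>0$ and that all proper initial segments of $Q'$ are $(j-1)$-small above $\eta'$. By the inductive hypothesis, $Q'$ is $\omega_1$-iterable above $\eta'$ in $V$.

As $j-1\leq m$, Theorem \ref{thm:facts}(4a) applies to $Q'/\eta'$ and $F_\theta(Q'|\eta')$. If $Q'/\eta'\unlhd F_\theta(Q'|\eta')$, then $b$ is guided. Otherwise there is $Q''\lhd Q'$ with $Q''/\eta'=F_\theta(Q'|\eta')$. Then there are $R_0\lhd R_1\lhd Q''$ with $R_0/\eta'\vDash\ZFC+\theta$. As $\eta'$ is Woodin in $Q'$, the premouse $R_0$ is $\theta$-good. So $Q''$ reaches $\theta$, which is impossible because $Q'$ is $\theta$-bounded.
\end{proof}

\subsection{An Iterable $\theta$-good Premouse}

\begin{thm}\label{thm:good}
Let $M$ be as in Lemma \ref{lem:it}, and suppose that some model of a construction over $x$ in $M$ reaches $\theta$. Then there is a countable $\theta$-good $x$-premouse which is $\omega_1$-iterable in $V$.
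\end{thm}

\begin{proof}
Let $\N_\xi$ be the first model which reaches $\theta$. By Theorem \ref{thm:LE}(1) it is $\theta$-bounded. Let $P$ be the transitive collapse of the set of elements which are $\Sigma_1$-definable in $\N_\xi$ without parameters. Then $P$ reaches $\theta$ and is $\theta$-bounded. It is sound, $\rho_1(P)=\omega$, and it is countable and realizable in $M$. By Lemma \ref{lem:it}, $P$ is $\omega_1$-iterable, and so are its initial segments. It remains to find a $\theta$-good initial segment.

If $P$ is $2n$-small, then it has one by the definition of reaching $\theta$. Otherwise $P$ is active, and if $\kappa$ is the critical point of its top extender, then $P|\kappa$ has $2n$ Woodin cardinals. Let $\delta$ be the least of them. Then $\delta$ is Woodin in $P$ and is a strong cutpoint of $P$. The premouse $P/\delta$ is sound and $\omega_1$-iterable. It is not $m$-small, but all its proper initial segments are. Hence $P/\delta=M_m^\#(P|\delta)$. Since $\theta$ is valid, $(P|\kappa)/\delta\vDash\ZFC+\theta$, and so $P|\kappa$ is $\theta$-good.
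\end{proof}

\section{Conclusion}\label{sec:concl}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication from (1) to (2) follows from Lemma \ref{lem:reach} and Theorem \ref{thm:good}.

Assume (2), and let $\varphi(x)$ be a true $\Pi^1_{2n+1}$ statement. Let $\theta$ say that there are $m$ Woodin cardinals and that the collapse of the least one to $\omega$ forces $\varphi(x)$. By Theorem \ref{thm:facts}(3), the corresponding generic extensions of $M_m(a)$ are $\SIGMA^1_{2n}$-correct, so they satisfy $\varphi(x)$ by downward absoluteness. Thus $\theta$ is valid. Let $P$ be an $\omega_1$-iterable $x$-premouse which is $\theta$-good via $\delta$. Then $\delta$, followed by the $m$ Woodin cardinals of $P/\delta$, shows that $P$ is a $2n$-witness for $\varphi(x)$. This gives (3).

The implication from (3) to (4) is Theorem \ref{thm:facts}(2), and the implication from (4) to (1) is Corollary \ref{cor:det}.
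\end{proof}

In the boldface version the background hypothesis disappears.

\begin{thm}\label{thm:bold}
Let $n\geq1$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\DELTA^1_{2n+1}$ determinacy.
\item For every real $x$, every true $\Pi^1_{2n+1}$ statement $\varphi(x)$ has a $2n$-witness which is a countable $\omega_1$-iterable $x$-premouse.
\item For every real $x$, every true $\Pi^1_{2n+1}$ statement $\varphi(x)$ has a $2n$-witness which is $\SIGMA^1_{2n+1}$-correct.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (1) includes $\PI^1_{2n}$ determinacy, so it implies (2) by Theorem \ref{thm:main}.

Assume (2). A premouse with $2n$ Woodin cardinals has a proper initial segment which is not $m$-small. If it is an $\omega_1$-iterable $x$-premouse, the least such segment is $M_m^\#(x)$. So $\PI^1_{2n}$ determinacy holds by Theorem \ref{thm:MSW}, and (3) follows from Theorem \ref{thm:main}.

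Finally, (3) implies (1) by Corollary \ref{cor:det}, which uses no determinacy.
\end{proof}

\subsection{Applications}

Our first application uses the freedom in the choice of $\theta$.

\begin{cor}\label{cor:inner}
Let $n\geq1$. If $\PI^1_{2n}$ determinacy and $\Delta^1_{2n+1}$ determinacy hold, then there is a proper class inner model with $2n$ Woodin cardinals.
\end{cor}

\begin{proof}
We show that $L[c]$ has $2n$ Woodin cardinals for some set of ordinals $c$. Suppose not. Let $\theta$ say that there are $m$ Woodin cardinals, and that there is no set of ordinals $c$ such that $L[c]$ has $2n$ Woodin cardinals. Each $M_m(a)$ is a proper class and computes $L[c]$ correctly, so $\theta$ is valid.

By Theorem \ref{thm:main} there is a $\theta$-good premouse $P$. It has Woodin cardinals $\delta_1<\dots<\delta_{2n}$. If $c\in P$ codes $V_{\delta_{2n}}^P$, then all of them are Woodin in $L[c]^P$. This contradicts the choice of $\theta$.
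\end{proof}

The next corollary shows that the forcing condition in Theorem \ref{thm:bold}(2) cannot be omitted.

\begin{cor}\label{cor:strict}
Let $n\geq1$, and let $T$ be the theory $\ZFC$ + ``there is an inaccessible cardinal above $2n$ Woodin cardinals''. Then $T$ proves that for every real $x$ there is a countable $\omega_1$-iterable $x$-premouse which satisfies $\ZFC$ and has $2n$ Woodin cardinals. If $T$ is consistent, it does not prove $\Delta^1_{2n+1}$ determinacy.
\end{cor}

\begin{proof}
Work in $T$, and let $\kappa$ be inaccessible above $2n$ Woodin cardinals. By \cite{MaSt89}, $\PI^1_{2n}$ determinacy holds. Let $\theta_0$ be the valid sentence ``there are $m$ Woodin cardinals'', and consider the construction over $x$ using all extenders.

Suppose no model of this construction reaches $\theta_0$. Then the construction converges to a $2n$-small $L[E]$ in which the given Woodin cardinals remain Woodin. So $L[E]|\kappa$ is $\theta_0$-good, and some model reaches $\theta_0$ after all. Theorem \ref{thm:good}, with $M=V$, now gives the first assertion.

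The sentence ``there is an inaccessible cardinal above $m$ Woodin cardinals'' is also valid, and a premouse which is good for it is a model of $T$. So by Theorem \ref{thm:main}, $T$ together with $\Delta^1_{2n+1}$ determinacy proves the consistency of $T$. The second assertion follows from G\"odel's second incompleteness theorem.
\end{proof}

In the other direction, Theorem \ref{thm:det} shows that $2n$ Woodin cardinals do suffice in the presence of generic absoluteness.

\begin{cor}
Let $\delta_1<\dots<\delta_{2n}$ be Woodin cardinals. If $\SIGMA^1_{2n+1}$ statements with parameters in $V$ are absolute between $V$ and $V^{\Col(\omega,\delta_2)}$, then $\DELTA^1_{2n+1}$ determinacy holds.
\end{cor}

\subsection{Open problems}

We used $\PI^1_{2n}$ determinacy in Theorem \ref{thm:main} to define the operators $F_\theta$ on all countable bases. We do not know what happens without it.

\begin{question}
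Does lightface $\Delta^1_{2n+1}$ determinacy alone imply that there is an $\omega_1$-iterable premouse which satisfies $\ZFC$ and has $2n$ Woodin cardinals?
\end{question}

Our proof also passes from $\theta$ to a stronger sentence $\sigma$ and then to several auxiliary games, without any attempt at economy. It would be interesting to match individual Wadge classes inside $\DELTA^1_{2n+1}$ with individual mouse existence statements, as Friedman and Martin did for the levels of the Borel hierarchy.

\end{document}
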